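\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Self-improvement of two-measure Poincar\'e inequalities]{Characterization and sharp self-improvement of two-measure Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

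\begin{document}

\begin{abstract}
We characterize the pairs of doubling measures that support a two-measure $(q,p)$-Poincar\'e inequality, for all $1\le q<\infty$ and $1<p<\infty$, and we determine when the inequality self-improves. For $q<p$ it always does: in a complete space, an inequality with constant $K$ implies a $(q+\eps,p-\eps)$-Poincar\'e inequality with $\eps=cK^{-pq/(p-q)}$, and this power of $K$ is optimal. For $q\ge p$, including the endpoint $q=p$, the inequality is equivalent to the one-measure inequality together with the Chanillo--Wheeden balance condition. It self-improves exactly when the balance is strict. The measures may be mutually singular. In particular, the self-improvement theorem of Kinnunen, Korte, Lehrb\"ack and V\"ah\"akangas holds without its $A_\infty$ assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ and $\mu$ be doubling measures on a metric space $(X,d)$, and let $1\le q,p<\infty$. This paper concerns the \emph{two-measure $(q,p)$-Poincar\'e inequality}
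\begin{equation}\label{e.PI}
\biggl(\fint_B |u-u_{B;\nu}|^q\,d\nu\biggr)^{1/q}\le Kr\biggl(\fint_{\lambda B} g^p\,d\mu\biggr)^{1/p}.
\end{equation}
It is required to hold, with fixed $K,\lambda\ge1$, for all balls $B=B(x,r)$, all Lipschitz functions $u$, and all $p$-weak upper gradients $g$ of $u$. We ask for which pairs of measures it holds, and when it remains true with a larger $q$ or a smaller $p$.

If $\nu=\mu$, then a $(1,p)$-Poincar\'e inequality improves in both directions. Haj\l asz and Koskela \cite{HK} raised the first exponent above $p$. Keith and Zhong \cite{KZ} lowered the second one when $p>1$ and $X$ is complete; see \cite{EB,KLVZ} for other proofs.

For two measures, the problem was studied by Kinnunen, Korte, Lehrb\"ack and V\"ah\"akangas \cite{KKLV}. They showed that a $(p,p)$-Poincar\'e inequality need not improve. The reason is that \eqref{e.PI} implies the \emph{balance condition} of Chanillo and Wheeden \cite{CW},
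\begin{equation}\label{e.CW}
\frac{r'}{r}\biggl(\frac{\nu(B')}{\nu(B)}\biggr)^{1/q}\biggl(\frac{\mu(B)}{\mu(B')}\biggr)^{1/p}\le C,
\end{equation}
where $B'$ is a ball of radius $r'\le r$ centered in $B$, and this condition is not open in the exponents. Their main result \cite[Theorem 6.1]{KKLV} improves a $(p,p)$-Poincar\'e inequality to a maximal $(p,p-\eps)$-Poincar\'e inequality under four further assumptions: a strengthened balance condition, an $A_\infty$ relation between $\nu$ and $\mu$, a geodesic metric, and independence of minimal weak upper gradients of the exponent.

Several works deduce \eqref{e.PI} from a one-measure inequality for $\mu$. For $q>p$ the balance condition is enough; see \cite{CW}, Bj\"orn \cite{Bj}, and Bj\"orn and Ka\l amajska \cite{BK}. At the endpoint $q=p$, the results that we know use in addition an $A_\infty$ condition, a bump, or a power gain in \eqref{e.CW}. See \cite{FLW,FPW} and the recent papers of Anttila \cite{An} and of Lorist and Wagenaar \cite{LW}. MacManus and P\'erez \cite{MP} reach $q=p$ for doubling measures, but they start from a two-measure $(1,p)$-inequality. For $q<p$, the related trace inequalities are characterized by Wolff potentials; see Cascante, Ortega and Verbitsky \cite{COV}.

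Our main result is that the obstruction found in \cite{KKLV} disappears as soon as $q<p$. By Theorem~\ref{t.open}, in a complete space every $(q,p)$-Poincar\'e inequality with $1\le q<p$ implies a $(q+\eps,p-\eps)$-Poincar\'e inequality, and its maximal version, with
\[
\eps=cK^{-pq/(p-q)}.
\]
No relation between the two doubling measures is assumed. For $q=1$ this is the statement of Keith and Zhong for two arbitrary doubling measures. The power of $K$ is optimal (Example~\ref{ex.sharp}), and so is the range $q<p$ (Example~\ref{ex.closed}).

The second result, Theorem~\ref{t.char}, characterizes \eqref{e.PI} for all $q\ge1$ and $p>1$. The inequality holds if and only if $\mu$ supports a one-measure $(1,p)$-Poincar\'e inequality and the measures of balls satisfy one explicit condition. For $q\ge p$ this condition is \eqref{e.CW}, so none of the additional assumptions above is needed at $q=p$. For $q<p$, take the $\ell^{pq/(p-q)}$ norm of the left-hand side of \eqref{e.CW} over disjoint balls $B'$ of a common radius $r'$. The condition is that this norm tends to zero uniformly as $r'/r\to0$. Boundedness of the norm is not enough.

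Third, Theorems~\ref{t.improve} and~\ref{t.max} settle the self-improvement for $q\ge p$. They contain \cite[Theorem 6.1]{KKLV}. The $A_\infty$ assumption is removed, the initial $(p,p)$-inequality is weakened to a $(1,p)$-inequality, and both exponents improve. In complete spaces the geodesic and independence assumptions are also removed, and the remaining balance assumption is necessary. We use completeness, or alternatively independence, only to pass from $p$-weak to $(p-\eps)$-weak upper gradients. We do not decide whether this step can fail without them, and we do not treat $p=1$.

The proofs use the one-measure Keith--Zhong theorem, in the quantitative form due to Eriksson-Bique \cite{EB}. It becomes available through an observation of Franchi and Haj\l asz \cite{FH}: a two-measure inequality implies a one-measure inequality. Combining the Keith--Zhong theorem with weighted theory is suggested in the introduction of \cite{KKLV}, and for $q>p$ we claim little novelty. We then show that \eqref{e.PI} reduces to a Hardy inequality on the tree of dyadic cubes, a type of reduction familiar from \cite{ARS,COV}. The two new points concern this Hardy inequality. For $q<p$, its validity at all locations and scales forces a Carleson condition with geometric decay. For $q=p$, the balance and doubling conditions force the testing condition.

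Section~\ref{s.prelim} fixes the notation, and Section~\ref{s.balance} introduces the balance conditions. Sections~\ref{s.PI} and~\ref{s.maxPI} contain basic facts about the usual and the maximal Poincar\'e inequalities. The main results are stated and proved in Section~\ref{s.main}. They depend on two technical theorems, which are proved in Sections~\ref{s.tree} and~\ref{s.transfer} independently of Section~\ref{s.main}.

\begin{remark}[Constants]
We write $C$ and $c$ for positive constants that do not depend on the balls, cubes, scales or functions under consideration. Where the dependence matters for the size of $\eps$, the parameters are listed in parentheses. The notation $a\simeq b$ means $ca\le b\le Ca$, and $p'=p/(p-1)$.
\end{remark}

\section{Preliminaries}\label{s.prelim}

\subsection{Metric two-measure spaces}
Throughout, $X=(X,d,\nu,\mu)$ is a metric space with at least two points and two completed Borel measures. The measures are positive and finite on open balls, and they are doubling:
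\[
\nu(2B)\le c_\nu\,\nu(B),\qquad \mu(2B)\le c_\mu\,\mu(B).
\]
Every ball comes with a center and a radius, and $tB(x,r)=B(x,tr)$. We write $u_{E;\nu}=\fint_Eu\,d\nu$ for the mean value, and $X_\mu=(X,d,\mu,\mu)$ for the associated one-measure space. The space is not assumed to be complete or geodesic unless we say so.

The noncentered Hardy--Littlewood maximal operator $M^\mu$ is of weak type $(1,1)$ and is bounded on $L^s(\mu)$ for $s>1$; see \cite[Section 3.2]{BB}. We also use the usual telescoping estimate. Suppose that the balls $B_j=B(x_j,r_j)$, $j\ge0$, satisfy $B_{j+1}\subset 2B_j$, $r_j/2\le r_{j+1}\le r_j$, $r_j\to0$ and $x_j\to x$. If $\sigma\in\{\nu,\mu\}$ and $u$ is Lipschitz, then
\begin{equation}\label{e.tele}
|u(x)-u_{B_0;\sigma}|\le\sum_{j\ge0}|u_{B_{j+1};\sigma}-u_{B_j;\sigma}|
\le C(c_\sigma)\sum_{j\ge0}\fint_{2B_j}|u-u_{2B_j;\sigma}|\,d\sigma .
\end{equation}

\subsection{Dyadic cubes}
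By \cite[Theorem 2.1]{KRS}, there are partitions of $X$ into Borel sets, called cubes of generation $k\in\Z$, such that each partition refines the preceding one and each cube $Q$ of generation $k$ satisfies
\[
B(x_Q,\ell(Q)/3)\subset Q\subset B_Q:=B(x_Q,2\ell(Q)),\qquad \ell(Q)=16^{-k},
\]
for some point $x_Q$. A cube carries its generation as a label. We use only the generations with $16^{-k}\le\diam(X)$.

Let $\cQ_j(Q)$ be the family of subcubes of $Q$ that lie $j$ generations below $Q$, and let $\cQ(Q)=\bigcup_{j\ge0}\cQ_j(Q)$. The members of $\cQ_1(Q)$ are the children of $Q$. By doubling, there is $D=D(c_\nu,c_\mu)\ge2$ such that
\begin{equation}\label{e.D}
\nu(R)\ge D^{-j}\nu(Q)\quad\text{and}\quad\mu(R)\ge D^{-j}\mu(Q)\qquad\text{for }R\in\cQ_j(Q).
\end{equation}
In particular, $\cQ_j(Q)$ has at most $D^j$ members.

\subsection{Lipschitz functions and upper gradients}
The \emph{slope} of a Lipschitz function $u\in\Lip(X)$ is
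\[
|\nabla u|(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},
\]
with the value zero at isolated points. We write $\cD^p(u)$ for the set of $p$-weak upper gradients $g\in L^p_{\rm loc}(\mu)$ of $u$, taken with respect to $\mu$; see \cite[Chapters 1--2]{BB}. The slope is a bounded upper gradient, and so it belongs to every $\cD^p(u)$. Also, $\cD^p(u)\subset\cD^s(u)$ for $s\le p$.

As in \cite{KKLV}, the space has the \emph{$s$-independence property} if the minimal $p$-weak upper gradient of each Lipschitz function is the same, $\mu$-almost everywhere, for all $p\ge s$.

Our test functions are built from $\varphi_R=\max\{\ell(R)-\dist(\cdot,R),0\}$, where $R$ is a cube. This function is $1$-Lipschitz, its support lies in $2B_R$, and
\begin{equation}\label{e.bump}
\ell(R)\one_R\le\varphi_R\le\ell(R)\one_{2B_R},\qquad |\nabla\varphi_R|\le\one_{2B_R}.
\end{equation}

\section{Balance conditions}\label{s.balance}

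Let $1\le q,p<\infty$, and define $\rho=\rho(q,p)\in(1,\infty]$ by
\[
\frac1\rho=\max\Bigl\{\frac1q-\frac1p,\,0\Bigr\}.
\]
For a ball $B$ of radius $r$ and for a cube $Q$, put
\[
b_{q,p}(B)=r\,\frac{\nu(B)^{1/q}}{\mu(B)^{1/p}},\qquad b_{q,p}(Q)=\ell(Q)\,\frac{\nu(Q)^{1/q}}{\mu(Q)^{1/p}}.
\]
We abbreviate $b=b_{q,p}$ when the exponents are $q$ and $p$.

\begin{definition}\label{d.balance}
For $0<t\le1$, let
\[
\Theta_{q,p}(t)=\sup\frac{\|(b(B_i))_i\|_{\ell^\rho}}{b(B)}.
\]
The supremum is over all balls $B$ of radius $r\le2\diam(X)$ and all families of pairwise disjoint balls $B_i$ of radius $tr$ centered in $B$. We say that $X$ is \emph{$(q,p)$-balanced} if $\Theta_{q,p}$ is bounded, and \emph{strictly $(q,p)$-balanced} if $\Theta_{q,p}(t)\to0$ as $t\to0$.
\end{definition}

If $q\ge p$, then $\rho=\infty$, and $X$ is $(q,p)$-balanced exactly when \eqref{e.CW} holds. In a connected space, the $(p-\tau)$-balance condition of \cite{KKLV} is the estimate $\Theta_{p,p}(t)\le Ct^{\tau/p}$.

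In the proofs we work with the dyadic counterpart
\[
\theta_{q,p}(j)=\sup_Q\frac{\|(b(R))_{R\in\cQ_j(Q)}\|_{\ell^\rho}}{b(Q)},\qquad j=0,1,2,\dots,
\]
which is finite by \eqref{e.D}.

\begin{lemma}\label{l.theta}
Let $1\le q,p<\infty$.
\begin{itemize}
\item[(A)] If $16^{-j-1}<t\le16^{-j}$, then $\Theta_{q,p}(t)\simeq\theta_{q,p}(j)$.
\item[(B)] $X$ is strictly $(q,p)$-balanced if and only if $\theta_{q,p}(j)\le C16^{-\tau j}$ for some $\tau>0$, or equivalently $\Theta_{q,p}(t)\le Ct^\tau$.
\item[(C)] If $1\le q_1,p_1<\infty$ and $\kappa=|q-q_1|+|p-p_1|$, then $\theta_{q_1,p_1}(j)\le D^{2\kappa j}\theta_{q,p}(j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) By doubling, $b$ takes comparable values on intersecting balls or cubes of comparable size. Let $B$ and $B_i$ be as in Definition~\ref{d.balance}, and choose $k$ with $r/32<16^{-k}\le r/2$. At most $C$ cubes $Q$ of generation $k$ meet $B$, and $b(Q)\simeq b(B)$ for each of them. The center of $B_i$ lies in a cube $R_i\in\cQ_j(Q)$ for one such $Q$, and $b(R_i)\simeq b(B_i)$. Since the balls $B_i$ are disjoint, each cube occurs as $R_i$ at most $C$ times. Hence $\Theta_{q,p}(t)\le C\theta_{q,p}(j)$.

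Conversely, fix a cube $Q$ and take $B=B_Q$. The points $x_R$, $R\in\cQ_j(Q)$, lie in $B$ and are $\ell(R)/3$-separated. Each of the balls $B(x_R,2t\ell(Q))$ therefore meets at most $C$ of the others, and these balls split into $C+1$ pairwise disjoint families. This gives the reverse estimate.

(B) Grouping the cubes of $\cQ_{j+k}(Q)$ by their ancestors in $\cQ_j(Q)$ gives $\theta_{q,p}(j+k)\le\theta_{q,p}(j)\theta_{q,p}(k)$. Thus $\theta_{q,p}$ decays geometrically as soon as one of its values is less than one. Now use (A).

(C) We have $|1/q-1/q_1|+|1/p-1/p_1|\le\kappa$. By \eqref{e.D}, changing the exponents changes each ratio $b(R)/b(Q)$ by a factor of at most $D^{\kappa j}$. It also changes $1/\rho$ by at most $\kappa$. For a sequence with at most $D^j$ terms, this changes the norm by a factor of at most $D^{\kappa j}$.
\end{proof}

Part (B) extends \cite[Theorem 3.5]{KKLV}; the use of submultiplicativity for self-improvement goes back at least to Lerner and P\'erez \cite{LP}. We next compute $\Theta_{q,p}$ for a pair of mutually singular measures.

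\begin{example}\label{ex.singular}
Let $X=[0,1]^n$, let $\mu$ be Lebesgue measure, and fix $0<a<1/3$. Consider the probability measure on $[0,1]$ that divides the mass of each triadic interval among its thirds in the proportions $a,1-2a,a$. Adjacent triadic intervals of equal length have mass ratio at most $(1-2a)/a$, so this measure is doubling. Its $n$-fold product $\nu$ is doubling, and $\nu\perp\mu$ by the law of large numbers. Put
\[
d_s=\frac{n\log(2a^s+(1-2a)^s)}{(1-s)\log3}\quad(1<s<\infty),\qquad d_\infty=-\frac{n\log(1-2a)}{\log3}.
\]
The proof of Lemma~\ref{l.theta}(A) applies to triadic cubes, and for these $\theta_{q,p}(j)=\theta_{q,p}(1)^j$. Computing $\theta_{q,p}(1)$, we find that
\[
\Theta_{q,p}(t)\simeq
\begin{cases}
t^{(d_{p/(p-q)}-(n-p))/p},& q<p,\\
t^{d_\infty/q-(n-p)/p},& q\ge p.
\end{cases}
\]
For each fixed $s\in(1,\infty]$, the number $d_s$ takes every value in $(0,n)$ as $a$ varies. We return to these measures in Example~\ref{ex.singular2}.
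\end{example}

\section{Poincar\'e inequalities}\label{s.PI}

\begin{definition}
The space $X$ supports a \emph{$(q,p)$-Poincar\'e inequality} with constant $K\ge1$ and dilation $\lambda\ge1$ if \eqref{e.PI} holds for all balls, all $u\in\Lip(X)$ and all $g\in\cD^p(u)$. If this is required only for $g=|\nabla u|$, we speak of an inequality \emph{for slopes}.
\end{definition}

Suppose that $X$ or $X_\mu$ supports some Poincar\'e inequality. If $B=B(x,r)\ne X$, then $\sup_{y\in B}d(x,y)=r$. Otherwise $\one_B$ would be a nonconstant Lipschitz function with zero slope. Thus
\[
\min\{r,\diam(X)\}\le\diam(B)\le2r
\]
for every ball. It is therefore immaterial whether the inequalities are normalized by radii, as here, or by diameters, as in \cite{KKLV}. Moreover, a cube $Q$ has diameter at least $\ell(Q)/3$, while its children have diameter at most $\ell(Q)/4$. So every cube has at least two children, and \eqref{e.D} gives
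\begin{equation}\label{e.reverse}
\max\biggl\{\frac{\nu(R)}{\nu(Q)},\frac{\mu(R)}{\mu(Q)}\biggr\}\le(1-D^{-1})^j,\qquad R\in\cQ_j(Q).
\end{equation}

The next lemma is the metric version of the result of Franchi and Haj\l asz \cite{FH}; compare also \cite[Section 3]{HK}.

\begin{lemma}\label{l.FH}
Let $1<p<\infty$, and assume that $X$ supports a $(1,p)$-Poincar\'e inequality with constant $K$ and dilation $\lambda$. Then, with $C=C(p,c_\nu,c_\mu,\lambda)$,
\begin{equation}\label{e.FH}
\fint_B|u-u_{B;\nu}|\,d\mu\le CKr\biggl(\fint_{2\lambda B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
for all balls $B$ of radius $r$, all $u\in\Lip(X)$ and all $g\in\cD^p(u)$. In particular, $X_\mu$ supports a $(1,p)$-Poincar\'e inequality with constant $2CK$.
\end{lemma}

\begin{proof}
Let $f=\one_{2\lambda B}\,g^p$ and $x\in B$. Use \eqref{e.tele} with $\sigma=\nu$, $B_0=B$ and $B_j=B(x,2^{-j}r)$ for $j\ge1$. Since $x\in2\lambda B_j\subset2\lambda B$, we obtain
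\[
|u(x)-u_{B;\nu}|\le CKr\,(M^\mu f(x))^{1/p}.
\]
As $1/p<1$, the weak type $(1,1)$ estimate and Kolmogorov's inequality give
\[
\fint_B(M^\mu f)^{1/p}\,d\mu\le C\biggl(\frac1{\mu(B)}\int_Xf\,d\mu\biggr)^{1/p}.
\]
Now \eqref{e.FH} follows by doubling.
\end{proof}

We quote the one-measure theory in the following form. Part (A) is the theorem of Keith and Zhong \cite{KZ}, with the bound given by Eriksson-Bique \cite[Section 1.1]{EB}. Part (B) is due to Keith \cite[Theorem 2]{Ke}; the passage from upper gradients to weak upper gradients is by \cite[Lemma 1.46]{BB}.

\begin{theorem}\label{t.KZ}
Let $1<p<\infty$. Assume that $X$ is complete and that $X_\mu$ supports a $(1,p)$-Poincar\'e inequality for slopes with constant $K$.
\begin{itemize}
\item[(A)] $X_\mu$ supports a $(1,p-\eps)$-Poincar\'e inequality for slopes whenever $0<\eps<p-1$ and $\eps<p\,(2^{13p+3}K^pc_\mu^{3p+4})^{-1/(p-1)}$.
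\item[(B)] $X_\mu$ supports a $(1,p)$-Poincar\'e inequality.
\end{itemize}
\end{theorem}

The following consequences are essentially known; for part (B), compare \cite[Section 4]{Ch}. We include proofs because $X$ need not be complete.

\begin{lemma}\label{l.one}
Let $1<p<\infty$, and assume that $X_\mu$ supports a $(1,p)$-Poincar\'e inequality with constant $K$. There is $c_0=c_0(p,c_\mu)\in(0,p-1)$ such that the following hold with $p_0=p-c_0K^{-p'}$.
\begin{itemize}
\item[(A)] $X_\mu$ supports a $(1,p_0)$-Poincar\'e inequality for slopes.
\item[(B)] We have $|\nabla u|\le Cg$ $\mu$-almost everywhere, for all $u\in\Lip(X)$ and $g\in\cD^p(u)$.
\item[(C)] Let $p_0\le s\le p$. If $X$ is complete or has the $s$-independence property, then \textup{(B)} holds for all $g\in\cD^s(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) Equip the completion $\widehat X$ with the measure $\widehat\mu(E)=\mu(E\cap X)$. Each ball of radius $r$ in $\widehat X$ lies between two balls of radii $r/2$ and $2r$ with a common center in $X$. By density, a Lipschitz function on $\widehat X$ and its restriction to $X$ have the same slope at every point of $X$. Hence $\widehat\mu$ is doubling with constant $C(c_\mu)$, and it supports a $(1,p)$-Poincar\'e inequality for slopes with constant $C(c_\mu)K$. Apply Theorem~\ref{t.KZ}(A) in $\widehat X$. Since Lipschitz functions on $X$ extend to $\widehat X$, the resulting inequality restricts to $X$.

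(B) Let $u$ be $L$-Lipschitz, let $x$ be a Lebesgue point of $g^p$, and fix an integer $N\ge1$. For $y\ne x$ put $r=d(x,y)$. For $z\in\{x,y\}$, telescope the $\mu$-means of $u$ along the finite chain
\[
B(x,2r)\supset B(z,r)\supset B(z,r/2)\supset\dots\supset B(z,2^{-N}r),
\]
and apply the Poincar\'e inequality, whose dilation we denote by $\lambda$, at each step. The last mean differs from $u(z)$ by at most $2^{-N}Lr$. If $B'$ is a ball in the chain, then $\lambda B'\subset B(x,2\lambda r)$, and these two balls have comparable measures, with a constant depending on $N$. So the mean of $g^p$ over $\lambda B'$ tends to $g(x)^p$ as $y\to x$. It follows that
\[
|\nabla u|(x)\le2^{1-N}L+C(c_\mu)Kg(x).
\]
Now let $N\to\infty$.

(C) If $X$ is complete, then $X_\mu$ supports a $(1,s)$-Poincar\'e inequality by (A), H\"older's inequality and Theorem~\ref{t.KZ}(B). So (B) applies with $s$ in place of $p$. Under $s$-independence, every $g\in\cD^s(u)$ dominates the minimal $p$-weak upper gradient almost everywhere, and (B) applies to the latter.
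\end{proof}

\section{Maximal Poincar\'e inequalities}\label{s.maxPI}

For a family $\cB$ of balls and $u\in\Lip(X)$, let
\[
M^{\nu,q}_{\cB}u(x)=\sup_{x\in B\in\cB}\frac1{r_B}\biggl(\fint_B|u-u_{B;\nu}|^q\,d\nu\biggr)^{1/q},
\]
where $r_B$ is the radius of $B$ and an empty supremum is zero. When $\cB$ consists of all balls, we write $M^{\nu,q}u$. For $\lambda=1$, the following notion is the one introduced in \cite{KKLV}.

\begin{definition}
The space $X$ supports a \emph{maximal $(q,p)$-Poincar\'e inequality} with dilation $\lambda\ge1$ if
\[
\int_{B_0}\bigl(M^{\nu,q}_{\cB_0}u\bigr)^p\,d\mu\le C\int_{B_0}g^p\,d\mu,\qquad\cB_0=\{B:2\lambda B\subset B_0\},
\]
for all balls $B_0$, all $u\in\Lip(X)$ and all $g\in\cD^p(u)$. The version for slopes is defined as before.
\end{definition}

The first lemma follows \cite[Lemma 5.3 and Theorem 6.4]{KKLV}.

\begin{lemma}\label{l.maxbasic}
Let $1\le q<\infty$ and $1<p<\infty$.
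\begin{itemize}
\item[(A)] A maximal $(q,p)$-Poincar\'e inequality implies a $(q,p)$-Poincar\'e inequality and the global estimate
\begin{equation}\label{e.global}
\int_X(M^{\nu,q}u)^p\,d\mu\le C\int_Xg^p\,d\mu,\qquad u\in\Lip(X),\ g\in\cD^p(u).
\end{equation}
\item[(B)] If $1\le s<p$, then a $(q,s)$-Poincar\'e inequality for slopes implies a maximal $(q,p)$-Poincar\'e inequality for slopes, with the same dilation.
\end{itemize}
\end{lemma}

\begin{proof}
(A) Given $B$, take $B_0=2\lambda B$. Then $B\in\cB_0$, and on $B$ the maximal function is at least the term corresponding to $B$. This gives \eqref{e.PI} with dilation $2\lambda$. Estimate \eqref{e.global} follows by monotone convergence as $B_0$ increases to $X$.

(B) We have $M^{\nu,q}_{\cB_0}u\le K(M^\mu(\one_{B_0}|\nabla u|^s))^{1/s}$, and $M^\mu$ is bounded on $L^{p/s}(\mu)$.
\end{proof}

For $q=p$, the next implication is obtained in \cite{KKLV}, under the assumptions made there, by means of a modified Whitney extension. It can also be seen by testing with a single bump function.

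\begin{lemma}\label{l.maxstrict}
Let $1<p\le q<\infty$. If $X$ supports a $(q,p)$-Poincar\'e inequality and \eqref{e.global} holds, then $X$ is strictly $(q,p)$-balanced.
\end{lemma}

\begin{proof}
Let $P_0\supset P_1\supset\cdots$ be cubes, each a child of the preceding one. Fix $j$, and put $R=P_j$ and $u=\varphi_R$. By \eqref{e.bump} and \eqref{e.reverse}, there is an integer $m\ge1$, independent of the cubes, such that
\[
u_{B_{P_i};\nu}\le C\ell(R)\frac{\nu(R)}{\nu(P_i)}\le\frac{\ell(R)}2\qquad\text{for }0\le i\le j-m.
\]
Since $u=\ell(R)$ on $R$, for these $i$ we have
\[
M^{\nu,q}u\ge c\,\frac{\ell(R)}{\ell(P_i)}\biggl(\frac{\nu(R)}{\nu(P_i)}\biggr)^{1/q}\qquad\text{on }P_i.
\]
The sets $P_i\setminus P_{i+1}$ are disjoint, and $\mu(P_i\setminus P_{i+1})\ge\mu(P_i)/D$. Hence \eqref{e.global} gives
\[
\mu(R)\sum_{i=0}^{j-m}\frac{b(R)^p}{b(P_i)^p}\le C\int_X|\nabla u|^p\,d\mu\le C\mu(R).
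\]
For the remaining indices $i\le j$ we have $b(R)\le D^mb(P_i)$. So there is $C_0>1$ such that
\[
S_j:=\sum_{i=0}^jb(P_i)^{-p}\le C_0\,b(P_j)^{-p}\qquad\text{for all }j\ge0.
\]
Consequently $S_{j-1}\le(1-1/C_0)S_j$ for $j\ge1$, and
\[
b(P_0)^{-p}=S_0\le(1-1/C_0)^jC_0\,b(P_j)^{-p}.
\]
Since $\rho=\infty$, this shows that $\theta_{q,p}(j)^p\le C_0(1-1/C_0)^j$.
\end{proof}

\section{Main results}\label{s.main}

The only standing assumption on the measures is that both are doubling. The proofs pass through the \emph{discrete $(q,p)$-Hardy inequality}
\begin{equation}\label{e.Hardy}
\biggl\|\sum_{R\in\cQ(Q)}a_R\,\ell(R)\one_R\biggr\|_{L^q(\nu)}\le A\,b_{q,p}(Q)\biggl(\sum_{R\in\cQ(Q)}a_R^p\,\mu(R)\biggr)^{1/p}.
\end{equation}
It is required to hold with one constant $A\ge1$ for all cubes $Q$ and all numbers $a_R\ge0$. Theorem~\ref{t.tree} relates \eqref{e.Hardy} to the balance conditions, and Theorem~\ref{t.transfer} relates it to the Poincar\'e inequalities.

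\subsection{Results for Poincar\'e inequalities}

We begin with the unconditional self-improvement for $q<p$.

\begin{theorem}\label{t.open}
Let $1\le q<p<\infty$, and assume that $X$ supports a $(q,p)$-Poincar\'e inequality with constant $K$ and dilation $\lambda$. There is $c=c(q,p,c_\nu,c_\mu,\lambda)\in(0,p-1)$ such that the following hold whenever
\[
0\le\eps\le cK^{-pq/(p-q)}.
\]
\begin{itemize}
\item[(A)] If $X$ is complete or has the $(p-\eps)$-independence property, then $X$ supports a $(q+\eps,p-\eps)$-Poincar\'e inequality and a maximal $(q+\eps,p-\eps)$-Poincar\'e inequality.
\item[(B)] Without either assumption, both inequalities hold for all $u\in\Lip(X)$ and $g\in\cD^p(u)$.
\item[(C)] If $X$ is geodesic, then the inequalities in \textup{(A)} and \textup{(B)} hold with dilation $1$.
\end{itemize}
\end{theorem}

We deduce this from the next theorem, which is valid for every $q$ but has a balance assumption.

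\begin{theorem}\label{t.improve}
Let $1\le q<\infty$, $1<p<\infty$ and $\tau>0$. Assume that
\begin{itemize}
\item $X$ or $X_\mu$ supports a $(1,p)$-Poincar\'e inequality with constant $K$ and dilation $\lambda$;
\item there is $C_b>0$ such that $\Theta_{q,p}(t)\le C_b\,t^\tau$ for $0<t\le1$.
\end{itemize}
Then there is $c=c(p,c_\nu,c_\mu,\lambda)\in(0,p-1)$ such that conclusions \textup{(A)--(C)} of Theorem~\ref{t.open} hold whenever $0\le\eps\le c\min\{\tau,K^{-p'}\}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l.FH} and~\ref{l.one}(A), $X_\mu$ supports a $(1,p)$-Poincar\'e inequality, and also a $(1,p_0)$-Poincar\'e inequality for slopes with $p_0>1$ and $p-p_0\ge c(p,c_\nu,c_\mu,\lambda)K^{-p'}$. Choose $c$ so small that $\eps_0=c\min\{\tau,K^{-p'}\}$ satisfies
\[
p-2\eps_0>p_0\qquad\text{and}\qquad D^{6\eps_0}<16^\tau.
\]
Put $q_1=q+\eps_0$ and $p_1=p-2\eps_0$. By Lemma~\ref{l.theta},
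\[
\theta_{q_1,p_1}(j)\le CD^{6\eps_0j}16^{-\tau j}\to0\qquad\text{as }j\to\infty.
\]
Theorem~\ref{t.tree} gives the discrete $(q_1,p_1)$-Hardy inequality. Since $p_0<p_1$, Theorem~\ref{t.transfer}(B) then gives a $(q_1,p_1)$-Poincar\'e inequality for slopes, with dilation $1$ if $X$ is geodesic.

Let $0\le\eps\le\eps_0$. Then $q+\eps\le q_1$ and $p_1<p-\eps$. By H\"older's inequality and Lemma~\ref{l.maxbasic}(B), the usual and the maximal $(q+\eps,p-\eps)$-Poincar\'e inequalities hold for slopes, with the same dilation. Finally, parts (B) and (C) of Lemma~\ref{l.one} allow us to replace $|\nabla u|$ by $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.open}]
By Theorem~\ref{t.transfer}(A), inequality \eqref{e.Hardy} holds with $A=C(q,p,c_\nu,c_\mu,\lambda)K$. By Theorem~\ref{t.tree}(A) and Lemma~\ref{l.theta}(A), we have $\Theta_{q,p}(t)\le Ct^\tau$, where
\[
\tau=\frac{A^{-\rho}}{\rho\log16},\qquad\rho=\frac{pq}{p-q}.
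\]
The space also supports a $(1,p)$-Poincar\'e inequality with constant $K$, so Theorem~\ref{t.improve} applies. Since $\rho\ge p'$ and $K\ge1$, we have $\min\{\tau,K^{-p'}\}\ge c(q,p,c_\nu,c_\mu,\lambda)K^{-\rho}$.
\end{proof}

\begin{remark}
Suppose that $X$ is geodesic, supports a $(p,p)$-Poincar\'e inequality, satisfies the $(p-\tau)$-balance condition of \cite{KKLV}, and has the $(p-\vartheta)$-independence property, where $0<\tau,\vartheta<p-1$. Then $\Theta_{p,p}(t)\le Ct^{\tau/p}$. Theorem~\ref{t.improve} gives a maximal $(p+\eps,p-\eps)$-Poincar\'e inequality with dilation $1$ for all small $\eps\ge0$. This implies the conclusion of \cite[Theorem 6.1]{KKLV} without its assumption that $\nu$ is an $A_\infty(\mu)$-weighted measure.
\end{remark}

The next theorem determines all pairs $(q,p)$ with $p>1$ for which \eqref{e.PI} holds, once the one-measure inequalities for $\mu$ are known.

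\begin{theorem}\label{t.char}
Let $1\le q<\infty$ and $1<p<\infty$. Then $X$ supports a $(q,p)$-Poincar\'e inequality if and only if $X_\mu$ supports a $(1,p)$-Poincar\'e inequality and
\begin{itemize}
\item $X$ is $(q,p)$-balanced, in the case $q\ge p$;
\item $X$ is strictly $(q,p)$-balanced, in the case $q<p$.
\end{itemize}
If $X$ is geodesic, the inequality then holds with dilation $1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.tree}, the stated balance condition is equivalent to \eqref{e.Hardy}. Necessity therefore follows from Lemma~\ref{l.FH} and Theorem~\ref{t.transfer}(A). For sufficiency, Lemma~\ref{l.one}(A) and Theorem~\ref{t.transfer}(B) give the $(q,p)$-Poincar\'e inequality for slopes. Lemma~\ref{l.one}(B) extends it to all $g\in\cD^p(u)$.
\end{proof}

\subsection{Results for maximal Poincar\'e inequalities}

Improvement on the left, improvement on the right, and the maximal inequality turn out to be the same property. This extends \cite[Corollary 6.3 and Theorem 6.4]{KKLV}. For $q<p$, Theorem~\ref{t.char} shows that the conditions below are also equivalent to the $(q,p)$-Poincar\'e inequality itself.

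\begin{theorem}\label{t.max}
Let $1\le q<\infty$ and $1<p<\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(A)] $X_\mu$ supports a $(1,p)$-Poincar\'e inequality and $X$ is strictly $(q,p)$-balanced.
\item[(B)] $X$ supports a maximal $(q,p)$-Poincar\'e inequality.
\item[(C)] $X$ supports a $(q,p)$-Poincar\'e inequality and \eqref{e.global} holds.
\item[(D)] $X$ supports a $(q+\eps,p)$-Poincar\'e inequality for some $\eps>0$.
\end{itemize}
If $X$ is complete, or has the $s$-independence property for some $1<s<p$, then they are also equivalent to each of the following.
\begin{itemize}
\item[(E)] $X$ supports a $(q,p-\eps)$-Poincar\'e inequality for some $0<\eps<p-1$.
\item[(F)] $X$ supports a maximal $(q+\eps,p-\eps)$-Poincar\'e inequality for some $0<\eps<p-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (A). By Lemma~\ref{l.theta}(B), Theorem~\ref{t.improve} applies. It gives (B) when $\eps=0$. When $\eps>0$ is small, it gives (D) by H\"older's inequality, and it gives (F) under the additional assumption. The implications (B)~$\Rightarrow$~(C) and (F)~$\Rightarrow$~(E) follow from Lemma~\ref{l.maxbasic}(A).

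It remains to deduce (A) from each of (C), (D) and (E). Each of them implies a $(q,p)$-Poincar\'e inequality. By Theorem~\ref{t.char}, we only need to prove strict balance when $q\ge p$. Under (C), this is Lemma~\ref{l.maxstrict}. For (D) and (E), observe that
\[
b_{q,p}(R)=b_{q+\eps,p}(R)\,\nu(R)^{\frac1q-\frac1{q+\eps}}=b_{q,p-\eps}(R)\,\mu(R)^{\frac1{p-\eps}-\frac1p}.
\]
By Theorem~\ref{t.char}, $\theta_{q+\eps,p}$ is bounded under (D), and $\theta_{q,p-\eps}$ is bounded under (E). In either case \eqref{e.reverse} shows that $\theta_{q,p}(j)\to0$.
\end{proof}

\subsection{Sharpness}

The first example shows that the power of $K$ in Theorem~\ref{t.open} is optimal for every pair $q<p$.

\begin{example}\label{ex.sharp}
Let $1\le q<p<n$ and $0<\eta\le1$. On $\R^n$, let $\mu$ be Lebesgue measure and let
\[
d\nu=|x|^{\beta-n}\,dx,\qquad\beta=q\Bigl(\frac np-1+\eta\Bigr).
\]
The exponent $\beta$ stays in a compact subinterval of $(0,n)$, so $\nu$ is doubling uniformly in $\eta$. All constants below depend only on $n$, $p$ and $q$.

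Let $B=B(0,1)$ and $v=u-u_{B;\mu}$. Since $p<n$, the classical Hardy and Poincar\'e inequalities give $\int_B|v|^p|x|^{-p}\,dx\le C\int_B|\nabla u|^p\,dx$. By H\"older's inequality,
\[
\|v\|_{L^q(B;\nu)}\le\biggl(\int_B|x|^{\rho\eta-n}\,dx\biggr)^{1/\rho}\biggl(\int_B\frac{|v|^p}{|x|^p}\,dx\biggr)^{1/p}\le C\eta^{-1/\rho}\|\nabla u\|_{L^p(B)}.
\]
By scaling, \eqref{e.PI} holds with constant $C\eta^{-1/\rho}$ on all balls centered at the origin. If $|x|<2r$, then $B(x,r)\subset B(0,3r)\subset B(x,5r)$. If $|x|\ge2r$, then the density of $\nu$ is comparable to a constant on $B(x,r)$. Hence the space supports a $(q,p)$-Poincar\'e inequality with $K=C\eta^{-1/\rho}$ and $\lambda=5$.

Suppose that it supports a $(q,p-\eps)$-Poincar\'e inequality, where $0<\eps<p-1$. By Theorem~\ref{t.char},
\[
b_{q,p-\eps}(B(0,r))\simeq r^{\eta+n/p-n/(p-\eps)}
\]
stays bounded as $r\to0$. Thus $\eps\le p^2\eta/n=CK^{-pq/(p-q)}$.
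\end{example}

\begin{example}\label{ex.closed}
Unconditional self-improvement fails for every pair $q\ge p>1$. For $q=p$, this is \cite[Example 4.6]{KKLV}. For $q>p$, define $N>1$ by $1/N=1/p-1/q$. Laakso \cite{La} constructed a complete Ahlfors $N$-regular space that supports a $(1,1)$-Poincar\'e inequality. With $\nu=\mu$, it satisfies $\Theta_{q,p}\simeq1$. By Theorems~\ref{t.char} and~\ref{t.max}, the $(q,p)$-Poincar\'e inequality holds and neither exponent can be improved.
\end{example}

\begin{example}\label{ex.singular2}
Let $1<p<n$, and consider the singular measures of Example~\ref{ex.singular}. By Theorem~\ref{t.char}, the $(q,p)$-Poincar\'e inequality holds if and only if
\[
d_{p/(p-q)}>n-p\quad\text{when }q<p,\qquad d_\infty\ge\frac qp(n-p)\quad\text{when }q\ge p.
\]
So the critical case is excluded for $q<p$ and included for $q\ge p$. If $q<p$ and $d_{p/(p-q)}=n-p$, then $X$ is $(q,p)$-balanced but the inequality fails. If $d_\infty=n-p$, then the $(p,p)$-inequality holds, although there is neither absolute continuity nor a gain in \eqref{e.CW}. If $d_\infty>n-p$, then the $(p,p)$-inequality self-improves.
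\end{example}

\section{Norm estimates for sums over cubes}\label{s.tree}

For general weights, inequalities such as \eqref{e.Hardy} are governed by testing conditions or Wolff potentials \cite{ARS,COV}. Here the measures are doubling, and the constant on each cube $Q$ is a fixed multiple of $b(Q)$. These two facts lead to much simpler conditions.

\begin{theorem}\label{t.tree}
Let $1\le q<\infty$ and $1<p<\infty$.
\begin{itemize}
\item[(A)] If $q<p$, then \eqref{e.Hardy} holds for some $A$ if and only if $X$ is strictly $(q,p)$-balanced. More precisely, \eqref{e.Hardy} implies that
\begin{equation}\label{e.decay}
\theta_{q,p}(j)\le A\exp\bigl(-jA^{-\rho}/\rho\bigr),\qquad j\ge0.
\end{equation}
\item[(B)] If $q\ge p$, then \eqref{e.Hardy} holds for some $A$ if and only if $X$ is $(q,p)$-balanced.
\end{itemize}
\end{theorem}

\subsection{Geometric decay below the diagonal}

\begin{proof}[Proof of Theorem~\ref{t.tree}\textup{(A)}]
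Assume \eqref{e.Hardy}, and fix a cube $Q$ and a finite nonempty family $\cF\subset\cQ(Q)$. Choose $a_R=b(R)^{\rho/p}\mu(R)^{-1/p}$ for $R\in\cF$, and $a_R=0$ otherwise. Since $q+q\rho/p=\rho$, we have
\[
(a_R\ell(R))^q\nu(R)=b(R)^\rho=a_R^p\,\mu(R),\qquad R\in\cF.
\]
As $q\ge1$, the $q$th power of a sum of nonnegative terms is at least the sum of their $q$th powers. Hence \eqref{e.Hardy} yields
\[
\biggl(\sum_{R\in\cF}b(R)^\rho\biggr)^{1/q}\le A\,b(Q)\biggl(\sum_{R\in\cF}b(R)^\rho\biggr)^{1/p}.
\]
Dividing, and then letting $\cF$ increase to $\cQ(Q)$, we obtain the Carleson condition
\[
S(Q):=\sum_{R\in\cQ(Q)}b(R)^\rho\le A^\rho\,b(Q)^\rho.
\]
It holds for every cube, and so
\[
\sum_{R\in\cQ_1(Q)}S(R)=S(Q)-b(Q)^\rho\le(1-A^{-\rho})S(Q).
\]
By iteration,
\[
\sum_{R\in\cQ_j(Q)}b(R)^\rho\le\sum_{R\in\cQ_j(Q)}S(R)\le(1-A^{-\rho})^jA^\rho\,b(Q)^\rho.
\]
This proves \eqref{e.decay}, and strict balance follows from Lemma~\ref{l.theta}.

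Conversely, the cubes in $\cQ_j(Q)$ are disjoint. By H\"older's inequality with $1/q=1/\rho+1/p$,
\begin{align*}
\biggl\|\sum_{R\in\cQ_j(Q)}a_R\ell(R)\one_R\biggr\|_{L^q(\nu)}
&=\biggl(\sum_{R\in\cQ_j(Q)}\bigl(b(R)\,a_R\,\mu(R)^{1/p}\bigr)^q\biggr)^{1/q}\\
&\le\theta_{q,p}(j)\,b(Q)\biggl(\sum_{R\in\cQ(Q)}a_R^p\,\mu(R)\biggr)^{1/p}.
\end{align*}
If $X$ is strictly balanced, then $\sum_j\theta_{q,p}(j)<\infty$ by Lemma~\ref{l.theta}(B). Summing over $j$ gives \eqref{e.Hardy}.
\end{proof}

\subsection{The testing condition on and above the diagonal}

For $q\ge p$ the sequence $\theta_{q,p}$ need not decay. The following lemma takes the place of the $A_\infty$ and bump conditions. For a cube $R$, put
\begin{equation}\label{e.alpha}
\alpha(R)=b_{1,p}(R)^{p'}=b_{p,p}(R)^{p'}\nu(R)=b_{q,p}(R)^{p'}\nu(R)^{p'/q'}.
\end{equation}

\begin{lemma}\label{l.testing}
Let $1<p\le q<\infty$, and assume that $X$ is $(q,p)$-balanced. Then $\sum_{R\in\cQ(P)}\alpha(R)\le C\alpha(P)$ for every cube $P$.
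\end{lemma}

\begin{proof}
Let $L=\sup_j\theta_{q,p}(j)$, and write
\[
w(P)=b_{p,p}(P)=\ell(P)\biggl(\frac{\nu(P)}{\mu(P)}\biggr)^{1/p},\qquad w^*(P)=\sup_{R\in\cQ(P)}w(R).
\]
Since $w(R)=b_{q,p}(R)\nu(R)^{1/p-1/q}$ and $q\ge p$, we have $w\le w^*\le Lw$. Moreover, $w^*$ does not increase when we pass to a subcube. Therefore the sums
\[
T_j(P)=\sum_{R\in\cQ_j(P)}w^*(R)^{p'}\nu(R)
\]
are nonincreasing in $j$.

Fix $m\ge1$ with $16^{-m}L\le1/2$. The cubes of $\cQ_m(P)$ partition $P$, so one of them, say $R_0$, satisfies $\nu(R_0)/\mu(R_0)\le\nu(P)/\mu(P)$. For this cube,
\[
w^*(R_0)\le Lw(R_0)\le16^{-m}Lw(P)\le\tfrac12w^*(P),\qquad\nu(R_0)\ge D^{-m}\nu(P).
\]
On the other cubes we use $w^*(R)\le w^*(P)$. It follows that $T_m(P)\le(1-\frac12D^{-m})T_0(P)$. This holds for every cube, and so $T_{km}(P)\le(1-\frac12D^{-m})^kT_0(P)$ for all $k\ge0$. We conclude that
\[
\sum_{R\in\cQ(P)}\alpha(R)\le\sum_{j\ge0}T_j(P)\le2mD^mT_0(P)\le2mD^mL^{p'}\alpha(P).\qedhere
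\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tree}\textup{(B)}]
If \eqref{e.Hardy} holds, then taking a single nonzero coefficient gives $b(R)\le Ab(Q)$ for all $R\in\cQ(Q)$. Thus $X$ is $(q,p)$-balanced.

The converse follows from Lemma~\ref{l.testing} by the standard proof of the dyadic Carleson embedding theorem. Fix $Q$. By the lemma, \eqref{e.alpha} and the balance condition,
\begin{equation}\label{e.Carleson}
\sum_{R\in\cQ(P)}\alpha(R)\le C\,b(Q)^{p'}\nu(P)^{p'/q'},\qquad P\in\cQ(Q).
\end{equation}
Let $h\ge0$ satisfy $\|h\|_{L^{q'}(\nu)}\le1$. For $i\in\Z$, let $\cF_i$ consist of the maximal cubes $P\in\cQ(Q)$ with $h_{P;\nu}>2^i$, and let $E_i$ be their union. The dyadic maximal operator is bounded on $L^{q'}(\nu)$, so $\sum_i2^{iq'}\nu(E_i)\le C$. Since $p'/q'\ge1$, estimate \eqref{e.Carleson} gives
\begin{align*}
\sum_{R\in\cQ(Q)}\alpha(R)\,h_{R;\nu}^{p'}
&\le\sum_i2^{(i+1)p'}\sum_{P\in\cF_i}\sum_{R\in\cQ(P)}\alpha(R)\\
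&\le C\,b(Q)^{p'}\biggl(\sum_i2^{iq'}\nu(E_i)\biggr)^{p'/q'}\le C\,b(Q)^{p'}.
\end{align*}
By H\"older's inequality, with all sums taken over $\cQ(Q)$,
\[
\int_Xh\sum_Ra_R\ell(R)\one_R\,d\nu=\sum_Ra_R\,\mu(R)^{1/p}\alpha(R)^{1/p'}h_{R;\nu}\le C\,b(Q)\biggl(\sum_Ra_R^p\,\mu(R)\biggr)^{1/p}.
\]
Inequality \eqref{e.Hardy} follows by duality.
\end{proof}

\section{Transference between Poincar\'e and Hardy inequalities}\label{s.transfer}

The following theorem completes the proofs of the results in Section~\ref{s.main}.

\begin{theorem}\label{t.transfer}
Let $1\le q<\infty$ and $1<p<\infty$.
\begin{itemize}
\item[(A)] If $X$ supports a $(q,p)$-Poincar\'e inequality with constant $K$ and dilation $\lambda$, then \eqref{e.Hardy} holds with $A=C(q,p,c_\nu,c_\mu,\lambda)K$.
\item[(B)] Assume that \eqref{e.Hardy} holds and that $X_\mu$ supports a $(1,s)$-Poincar\'e inequality for slopes, for some $1\le s<p$. Then $X$ supports a $(q,p)$-Poincar\'e inequality for slopes. If $X$ is geodesic, it holds with dilation $1$.
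\end{itemize}
\end{theorem}

\subsection{Construction of test functions}

\begin{proof}[Proof of Theorem~\ref{t.transfer}\textup{(A)}]
In this proof $C=C(q,p,c_\nu,c_\mu,\lambda)$. Fix $Q$. By monotone convergence, we may assume that only finitely many $a_R$ are nonzero. For $i\in\Z$, let
\[
\cF_i=\{R\in\cQ(Q):2^i<a_R\le2^{i+1}\},\qquad\Omega_i=\bigcup_{R\in\cF_i}2B_R,\qquad u_i=\max_{R\in\cF_i}\varphi_R,
\]
with $u_i=0$ if $\cF_i$ is empty. Define the finite sums
\[
u=\sum_i2^iu_i,\qquad g=\sum_i2^i\one_{\Omega_i}.
\]
Each $u_i$ is $1$-Lipschitz, and its support lies in $\Omega_i$. Hence $|\nabla u|\le g$, and so $g\in\cD^p(u)$. By \eqref{e.bump}, we also have $0\le u\le\ell(Q)g$.

A point lies in only one cube of each generation. Summing a geometric series, we get $\sum_{R\in\cF_i}\ell(R)\one_R\le2u_i$, and therefore
\begin{equation}\label{e.lower}
\sum_Ra_R\ell(R)\one_R\le4u.
\end{equation}
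Similarly, the sum defining $g$ is at each point at most twice its largest term. Thus
\begin{equation}\label{e.energy}
\int_Xg^p\,d\mu\le2^p\sum_i2^{ip}\mu(\Omega_i)\le C\sum_Ra_R^p\,\mu(R).
\end{equation}

Let $B=B_Q$. We estimate the three terms below by the Poincar\'e inequality, by \eqref{e.FH}, and by $u\le\ell(Q)g$, respectively:
\begin{align*}
\biggl(\fint_Bu^q\,d\nu\biggr)^{1/q}
&\le\biggl(\fint_B|u-u_{B;\nu}|^q\,d\nu\biggr)^{1/q}+|u_{B;\nu}-u_{B;\mu}|+u_{B;\mu}\\
&\le CK\ell(Q)\mu(Q)^{-1/p}\|g\|_{L^p(\mu)}.
\end{align*}
Since $\nu(B)\le C\nu(Q)$, this gives $\|u\|_{L^q(Q;\nu)}\le CKb(Q)\|g\|_{L^p(\mu)}$. Together with \eqref{e.lower} and \eqref{e.energy}, this proves \eqref{e.Hardy}.
\end{proof}

\subsection{Chains of balls and stopping cubes}

\begin{proof}[Proof of Theorem~\ref{t.transfer}\textup{(B)}]
Let $\lambda$ be the dilation in the $(1,s)$-inequality. Fix $u\in\Lip(X)$ and $B=B(z,r)$. We may assume that $r\le2\diam(X)$, since otherwise $B=X=B(z,2\diam(X))$. Put $E=B$ if $X$ is geodesic, and $E=2\lambda B$ if it is not.

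For each $x\in B$ we construct balls $B_j=B(x_j,r_j)$ as in \eqref{e.tele}, with $r_j=\gamma^jr_0$, such that $B_0$ does not depend on $x$ and
\begin{equation}\label{e.chain}
x\in2\lambda B_j\subset E\qquad\text{for all }j\ge0.
\end{equation}
If $X$ is not geodesic, take $\gamma=1/2$, $B_0=B$ and $x_j=x$ for $j\ge1$. If $X$ is geodesic, take $\gamma=1-1/(2\lambda)$ and $r_0=r/(2\lambda)$, and let $x_j$ be the point on a fixed geodesic from $z$ to $x$ with $d(x_j,x)=\gamma^jd(z,x)$. Then $d(x_j,x_{j+1})\le(1-\gamma)\gamma^jr=r_j$, and so $B_{j+1}\subset2B_j$. The ball $2\lambda B_j=B(x_j,\gamma^jr)$ contains $x$. It lies in $B$, because $d(z,x_j)\le(1-\gamma^j)r$. Thus \eqref{e.chain} holds in both cases.

Define the bounded function $G=(M^\mu(\one_E|\nabla u|^s))^{1/s}$, and let $m_R=\inf_RG$ for each cube $R$. Let $Q$ and $R_j$ be the cubes containing $x$ with
\[
r/32<\ell(Q)\le r/2,\qquad r_j/32<\ell(R_j)\le r_j/2.
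\]
Then $R_j\in\cQ(Q)$ and $R_j\subset4\lambda B_j$. By \eqref{e.chain},
\[
\fint_{2\lambda B_j}|\nabla u|^s\,d\mu\le c_\mu\fint_{4\lambda B_j}\one_E|\nabla u|^s\,d\mu\le c_\mu\,m_{R_j}^s.
\]
Each cube occurs as $R_j$ for at most $C(\lambda)$ indices $j$. Hence \eqref{e.tele} with $\sigma=\mu$ and the $(1,s)$-inequality give
\begin{equation}\label{e.pointwise}
|u(x)-u_{B_0;\mu}|\le C\sum_{R\in\cQ(Q)}m_R\,\ell(R)\one_R(x),\qquad x\in B\cap Q.
\end{equation}

Now fix $Q$. For $i\in\Z$, let $\cF_i$ consist of the maximal cubes among those $R\in\cQ(Q)$ for which $2^i<m_R\le2^{i+1}$. Put $a_R=2^i$ if $R\in\cF_i$, and $a_R=0$ if $R$ belongs to none of these families. Summing a geometric series below each maximal cube, we obtain
\[
\sum_{R\in\cQ(Q)}m_R\,\ell(R)\one_R\le4\sum_{R\in\cQ(Q)}a_R\,\ell(R)\one_R.
\]
For fixed $i$, the cubes in $\cF_i$ are disjoint and lie in $\{G>2^i\}$. Since $M^\mu$ is bounded on $L^{p/s}(\mu)$,
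\[
\sum_{R\in\cQ(Q)}a_R^p\,\mu(R)\le\sum_i2^{ip}\mu(\{G>2^i\})\le C\int_XG^p\,d\mu\le C\int_E|\nabla u|^p\,d\mu.
\]
It now follows from \eqref{e.pointwise} and \eqref{e.Hardy} that
\[
\|u-u_{B_0;\mu}\|_{L^q(B\cap Q;\nu)}\le CA\,b(Q)\biggl(\int_E|\nabla u|^p\,d\mu\biggr)^{1/p}.
\]
At most $C$ cubes $Q$ of this generation meet $B$, and $b(Q)\simeq b(B)$ for each of them. Summing over these cubes, we conclude that
\[
\biggl(\fint_B|u-u_{B;\nu}|^q\,d\nu\biggr)^{1/q}\le2\biggl(\fint_B|u-u_{B_0;\mu}|^q\,d\nu\biggr)^{1/q}\le CAr\biggl(\fint_E|\nabla u|^p\,d\mu\biggr)^{1/p}.\qedhere
\]
\end{proof}

\end{document}
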